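# The Mislin genus of $SU(5)$ and a 2-primary restriction on the self-maps of $SU(2^k+1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zabrodsky showed in 1974 that the Mislin genus of $SU(n)$ has at least $\prod_{j=3}^{n-1}\varphi(j!)/2$ elements. We prove that this bound is not sharp: for every $n=2^k+1\ge5$ the genus is at least twice as large. We also determine the degrees of all self-maps of $SU(5)$, and deduce that its genus has exactly 8 elements, where the bound gives 4. The proof turns an extension problem into an equation between integer matrices and studies the 2-primary component of that equation.

**Keywords.** Mislin genus; special unitary group; self-map; matrix problem; Samelson product

## 1 Introduction

Let $Y$ be a simply connected finite complex. Its genus $\mathcal G(Y)$ is the set of simply connected homotopy types of finite type that are equivalent to $Y$ at every prime [9]. The basic example is the manifold of Hilton and Roitberg [5], which lies in the genus of $Sp(2)$ but is not homotopy equivalent to it. For a finite H-space, Zabrodsky [14, 15] expressed the genus in terms of the degrees of self-maps. For the special unitary groups he obtained
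$$|\mathcal G(SU(n))|\ \ge\ b(n):=\prod_{j=3}^{n-1}\frac{\varphi(j!)}{2},\tag{1.1}$$
where $\varphi$ is Euler's function; see also the survey [8].

The number $b(n)$ accounts for all restrictions that the subspace $\Sigma\mathbb CP^{n-1}\subset SU(n)$ places on the degrees of a self-map. The question left by (1.1) is whether it is the exact order of the genus. There is some evidence that it is. Equality holds for $n=3,4$. Moreover, at an odd prime $p$ with $n\le(p-1)^2+1$, the space $\Sigma^2\mathbb CP^{n-1}$ is a retract of $\Sigma SU(n)$ [12], so such primes impose no further restriction. We know of no earlier determination of the genus for any $n\ge5$, and of no $n$ for which (1.1) was known to be strict. We show that it is strict for infinitely many $n$, and we compute the genus in the first such case, $n=5$.

Our approach resembles the scheme by which Pan and Zhu [10], building on Baues and Drozd [1, 3], classified $(n-1)$-connected $(n+4)$-dimensional polyhedra with 2-torsion free homology. A question about a mapping cone is rewritten in terms of integer matrices subject to congruences. The primary components are treated separately, and they are then reassembled, with only determinants standing in the way. In our setting the last step is Zabrodsky's theorem, and the cone is $\Sigma\mathbb CP^{n-1}\times\Sigma\mathbb CP^{n-1}$. The matrices are read off from relative Chern classes, as in Bott [2] and Hamanaka–Kono [4]. The new point is that the resulting equation has a 2-primary obstruction, which is found by comparing K-theory with Steenrod squares.

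Section 2 fixes notation and ends with the main theorem. Section 3 contains the gluing formula and a lemma on cones. In Section 4 we attach matrices to maps into $SU(n)$, and in Section 5 we derive the matrix equation that every self-map satisfies. Section 6 analyses this equation and computes the genus.

## 2 Preliminaries

Spaces and maps are based, and $[Y,Y']$ is the set of homotopy classes. Throughout, $n\ge3$ and
$$N=n-1,\qquad G=SU(n),\qquad P=\mathbb CP^{N},\qquad A=\Sigma P.$$
On a complex with only even cells we identify a K-theory class with its Chern character. Thus $\widetilde K(P)$ has basis $s,s^2,\dots,s^N$, where $x$ generates $H^2(P)$ and $s=e^x-1$. We omit suspension and Bott isomorphisms from the notation. For a bundle over a suspension, Newton's formula gives
$$c_{m+1}=(-1)^m\,m!\,ch_{m+1}.\tag{2.1}$$

Since $\dim A=2n-1$, we have $[A,G]=[A,SU]=\widetilde K(P)$. Let $\iota:A\to G$ be the standard reflection map [6], with generators chosen so that it corresponds to $s$. If $f\in[A,G]$ corresponds to a finite sum $\sum_{c\ge1}a_c(e^{cx}-1)$ with $a_c\in\mathbb Z$, put
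$$d_j(f)=\sum_c a_c\,c^j,\qquad d(f)=(d_1(f),\dots,d_N(f)).$$
By (2.1), the bundle over $\Sigma A$ clutched by $f$ has $c_{j+1}=(-1)^jd_j(f)x^j$.

For a self-map $F$ of $G$ put $d(F)=d(F\iota)$. The map $\iota$ identifies the indecomposables of $H^*(G)$ with $\widetilde H^*(A)$. Hence $d_j(F)$ is the degree of $F$ on the indecomposables of dimension $2j+1$, and also on $\pi_{2j+1}(G)\cong\mathbb Z$. Define
$$D_n=\{d(F)\mid F:G\to G\}\ \subset\ M_n=\{d(f)\mid f:A\to G\}\ \subset\ \mathbb Z^N .$$
Both are subrings of $\mathbb Z^N$.

**Proposition 2.1.**

1. The vectors $e_j=d(s^j)$, $1\le j\le N$, form a basis of $M_n$. The first nonzero entry of $e_j$ is $j!$, in position $j$.
2. A vector $d$ lies in $M_n$ if and only if, for each $j\le N$, substituting $d_i$ for $u^i$ in $u(u-1)\cdots(u-j+1)$ gives a multiple of $j!$. In that case $d_j\equiv d_{j-p+1}\pmod p$ for every prime $p\le j$.
3. $D_n$ contains $e_1=(1,\dots,1)$, the vector $(1,-1,1,\dots)$, the vector $e_N$, and $(c^2,\dots,c^n)$ for every $c$ prime to $n!$. In particular, $D_n$ has finite index in $\mathbb Z^N$.

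*Proof.* The coefficient of $s^j$ in $\sum a_c(e^{cx}-1)$ is $\sum a_c\binom cj$. This gives (1) and the first part of (2). The congruence in (2) is Fermat's theorem.

The vectors in (3) come from the identity, complex conjugation, a composite $G\to S^{2n-1}\to G$ of the projection with a generator, and the loop maps of the unstable Adams operations [11, 13]. The last family has rank $N$ by Vandermonde's determinant. ∎

**Theorem 2.2 (Main theorem).**

1. Let $n=2^k+1$ with $k\ge2$. Every self-map $F$ of $SU(n)$ satisfies $d_1(F)\equiv d_3(F)\pmod4$. The order of $\mathcal G(SU(n))$ is a multiple of $2b(n)$.
2. A vector $(d_1,d_2,d_3,d_4)$ is realized by a self-map of $SU(5)$ if and only if
$$d_1\equiv d_2\pmod2,\qquad d_1\equiv d_3\pmod{12},\qquad d_2\equiv d_4\pmod{24}.$$
3. $\mathcal G(SU(5))\cong(\mathbb Z/12)^\times/\{\pm1\}\times(\mathbb Z/24)^\times/\{\pm1\}$. This group has order $8$, whereas $b(5)=4$.

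## 3 Techniques

We use Zabrodsky's exact sequence in the following special case.

**Theorem 3.1** ([14]; see also [15, Chapter IV] and [8]). The set $\mathcal G(SU(n))$ has the structure of a finite abelian group. For every sufficiently divisible integer $q$, it is the quotient of $((\mathbb Z/q)^\times/\{\pm1\})^N$ by the classes $d(F)$, where $F$ runs over the self-maps of $SU(n)$ that are equivalences at all primes dividing $q$.

Fix such a $q$ with $12\mid q$ and $q\mathbb Z^N\subset D_n$. Then $N!\mid q$. Put $V=((\mathbb Z/q)^\times)^N$ and $S=\{\pm1\}^N\subset V$. Let $D^\times\subset M^\times$ be the subgroups of $V$ represented by vectors of $D_n$ and of $M_n$, respectively.

A self-map is an equivalence at $p$ exactly when all its degrees are prime to $p$. Theorem 3.1 therefore reads
$$\mathcal G(SU(n))\cong V/(S\cdot D^\times).\tag{3.1}$$

**Corollary 3.2.** $|\mathcal G(SU(n))|=b(n)\,[M^\times:D^\times]$.

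*Proof.* We build an element of $M^\times$ one entry at a time. By Proposition 2.1(2), the entries $d_1,\dots,d_{j-1}$ determine $d_j$ modulo $j!$, and this residue is prime to $j!$. There are therefore $\varphi(q)/\varphi(j!)$ choices for $d_j$. Hence $[V:M^\times]=\prod_{j=1}^N\varphi(j!)$.

A vector of signs in $M_n$ has $d_j\equiv d_{j+2}\pmod3$, so it is $\pm(1,\dots,1)$ or $\pm(1,-1,1,\dots)$. All four lie in $D_n$, so $|S\cap D^\times|=4$. By (3.1),
$$|\mathcal G(SU(n))|=\frac4{2^N}\prod_{j=1}^N\varphi(j!)\cdot[M^\times:D^\times]=b(n)\,[M^\times:D^\times].\qquad∎$$

This recovers (1.1). For $n=3,4$ the vectors of Proposition 2.1(3) span $M_n$, so (1.1) is an equality.

The second tool concerns the cone $A\times A$. Put
$$X=A\wedge A=\Sigma^2(P\wedge P).$$
Let $\rho:A\times A\to X$ be the quotient map, and let $T$ denote the switch of factors on either space. The group $[X,G]$ is abelian, and $\rho^*$ identifies it with the kernel of $[A\times A,G]\to[A\vee A,G]$. For $\alpha\in[X,G]$ and $f\in[A\times A,G]$, write $\alpha\cdot f$ for the product of $\alpha\rho$ and $f$ in $[A\times A,G]$.

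**Lemma 3.3.** For every map $F:G\to G$ we have $F\circ(\alpha\cdot f)=(F\circ\alpha)\cdot(F\circ f)$.

*Proof.* Since $A$ is a suspension, $A\times A$ is the mapping cone of a generalized Whitehead product $\Sigma(P\wedge P)\to A\vee A$. Its coaction $A\times A\to X\vee(A\times A)$ is a compression of $(\rho,1)$ into the wedge. Thus $\alpha\cdot f$ is the coaction followed by $(\alpha,f):X\vee(A\times A)\to G$. This description does not use the multiplication of $G$, so it is preserved by $F$. ∎

## 4 The matrix problem of the group $[A\wedge A,SU(n)]$

Let $W=SU/SU(n)$ and $Q=\mathbb CP^\infty/\mathbb CP^{n-1}$. The reflection maps induce a map $\Sigma Q\to W$ that is a homology isomorphism below dimension $4n+4$ [6]. By Freudenthal's theorem, its adjoint $Q\to\Omega W$ is $(4n-1)$-connected. Since $\dim X=4n-2$, we get $[X,\Omega W]=[X,Q]$.

The complex $X$ has only even cells, so $[X,SU]=0$. The fibration sequence $\Omega SU\to\Omega W\to G\to SU$ now gives an exact sequence of abelian groups
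$$\widetilde K(P\wedge P)\longrightarrow[X,Q]\longrightarrow[X,G]\longrightarrow0.\tag{4.1}$$
We call a preimage of $\alpha\in[X,G]$ a *lift* of $\alpha$.

Let $z$ generate $H^2(\mathbb CP^\infty)$. Let $x,y$ be the generators of $H^2$ of the two copies of $P$, and put $s=e^x-1$ and $t=e^y-1$. The classes $s^it^j$ with $1\le i,j\le N$ form a basis of $\widetilde K(P\wedge P)$.

By a *matrix* we mean an array of integers $U=(U_{ij})$ indexed by the pairs with $1\le i,j\le N$ and $i+j\ge N$. It defines a linear map
$$U^\#:z^n\mathbb Q[[z]]\to\widetilde H^*(P\wedge P;\mathbb Q),\qquad U^\#(z^m)=\sum_{i+j=m-1}U_{ij}\,x^iy^j .$$
The *matrix of* $g:X\to Q$ is the matrix $U$ with $U^\#=g^*$. For $n=5$, Table 1 shows which power of $z$ each entry records.

| | $y$ | $y^2$ | $y^3$ | $y^4$ |
|---|---|---|---|---|
| $x$ | | | $z^5$ | $z^6$ |
| $x^2$ | | $z^5$ | $z^6$ | $z^7$ |
| $x^3$ | $z^5$ | $z^6$ | $z^7$ | $z^8$ |
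| $x^4$ | $z^6$ | $z^7$ | $z^8$ | $z^9$ |

*Table 1*

Let $\mathscr A$ be the set of matrices of maps $X\to Q$. The assignment $g\mapsto U$ is additive, so $\mathscr A$ is a group. Every $U\in\mathscr A$ has the following properties.

- **(a)** If $g$ has matrix $U$, then $gT$ has matrix $-U^{\mathsf t}$. The sign comes from switching the two suspension coordinates.
- **(b)** $U^\#((e^z-1)^n)\in\widetilde K(P\wedge P)$, because $(e^z-1)^n\in\widetilde K(Q)$.
- **(c)** Modulo 2, the map $U^\#$ commutes with the Steenrod squares.

We also need a pairing between $\zeta\in K(P\times P)$ and rational polynomials $h(u,v)$ of degree at most $N$ in each variable. It is linear in $h$ and is defined by
$$\langle\zeta,u^iv^j\rangle=i!\,j!\cdot(\text{coefficient of }x^iy^j\text{ in }\zeta).$$
Then $\langle e^{ax+by},h\rangle=h(a,b)$. The classes $e^{ax+by}$ span $K(P\times P)$, so:

- $\langle\zeta,h\rangle$ is an integer whenever $h$ is integer-valued on $\mathbb Z^2$;
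- $\langle\psi^c\zeta,h\rangle=\langle\zeta,h(cu,cv)\rangle$;
- the coefficient of $s^it^j$ in $\zeta$ is $\langle\zeta,\binom ui\binom vj\rangle$.

For $\zeta\in\widetilde K(P\wedge P)$, let $R(\zeta)$ be the matrix with $R(\zeta)^\#(z^m)=m!\,ch_{m-1}\zeta$. Explicitly,
$$R(\zeta)_{ij}=(i+j+1)\binom{i+j}{i}\langle\zeta,u^iv^j\rangle.\tag{4.2}$$

We write $[f,f']\in[X,G]$ for the Samelson product of $f,f'\in[A,G]$. The first two parts of the next lemma are in essence calculations of [2, 4].

**Lemma 4.1.**

1. The image of $\zeta$ in (4.1) has matrix $\pm R(\zeta)$.
2. The product $[f,f']$ has a lift with matrix $\varepsilon\,(d_i(f)\,d_j(f'))$, where $\varepsilon=\pm1$ is a fixed sign.
3. Let $F$ be a self-map of $G$. There are integers $a_c$, almost all zero, such that the numbers $d_m=\sum a_cc^m$ satisfy $d_m=d_m(F)$ for $1\le m\le N$ and have the following property. If $\alpha$ has a lift with matrix $U$, then $F\alpha$ has a lift with matrix $(d_{i+j+1}U_{ij})$.

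*Proof.* A lift $g$ of $\alpha$ amounts to a stable trivialization of the bundle over $\Sigma X$ clutched by $\alpha$. This is a map of pairs $(C\Sigma X,\Sigma X)\to(BSU,BG)$.

For $m\ge n$, the class $c_{m+1}$ lies in $H^*(BSU,BG)$. It is the transgression of a class of $H^{2m+1}(W)$, which by (2.1) restricts to $(-1)^mz^m$ on $\Sigma Q$. So, up to a sign independent of $m$, the class $g^*z^m$ is $(-1)^m$ times the relative Chern class
$$c_{m+1}\in H^{2m+2}(C\Sigma X,\Sigma X)=H^{2m}(X).$$

(1) Apply (2.1) to the stable bundle over $\Sigma^2X$ given by $\zeta$.

(2) Up to a fixed sign, $[f,f']$ is adjoint to the Whitehead product $\Sigma X\to\Sigma A\vee\Sigma A\to BG$. The cone of the first map is $\Sigma A\times\Sigma A$. The Whitney sum of the two bundles gives a map
$$(\Sigma A\times\Sigma A,\ \Sigma A\vee\Sigma A)\to(BSU,BG),$$
and hence a stable trivialization. By the Whitney formula, its relative class $c_{m+1}$ is
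$$\sum_{i+j=m-1}c_{i+1}(f)\times c_{j+1}(f')=(-1)^{m-1}\sum_{i+j=m-1}d_i(f)\,d_j(f')\,x^iy^j.$$

(3) The ring $K^*(G)$ is an exterior algebra on classes restricted from $SU$. So the composite $G\xrightarrow{F}G\to SU$ extends, up to homotopy, to a map $\widehat F:SU\to SU$. Write the restriction of $\widehat F$ to $\Sigma\mathbb CP^{2n-1}$ as $\sum a_c(e^{cz}-1)$. Then $\widehat F$ has degree $d_m$ on $\pi_{2m+1}(SU)$ for $m\le2n-1$, and $d_m=d_m(F)$ for $m\le N$.

The maps $F$ and $\widehat F$ induce a self-map $\overline F$ of the homotopy fibre $\Omega W$, compatible with $F$ and with $\Omega\widehat F$. For $n\le m\le2n-1$ the maps
$$\pi_{2m}(\Omega SU)\otimes\mathbb Q\to\pi_{2m}(\Omega W)\otimes\mathbb Q\to H_{2m}(\Omega W;\mathbb Q)$$
are isomorphisms. Hence $\overline F$ multiplies $H^{2m}(\Omega W)\cong\mathbb Z$ by $d_m$. If $g$ lifts $\alpha$, then $\overline Fg$ is the required lift of $F\alpha$. ∎

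## 5 The reduction of the realization problem to a matrix equation

A self-map of $G$ need not preserve commutators. Its failure to do so is controlled by its H-deviation, a standard device in the theory of H-spaces [15].

**Lemma 5.1.** For every self-map $F$ of $G$ there is a class $\delta\in[X,G]$ with
$$[F\iota,F\iota]-F\circ[\iota,\iota]=\delta T-\delta .$$

*Proof.* Let $f_1,f_2:A\times A\to G$ be the two projections followed by $\iota$. By the definition of the Samelson product,
$$f_1f_2=[\iota,\iota]\cdot(f_2f_1),\qquad(Ff_1)(Ff_2)=[F\iota,F\iota]\cdot\big((Ff_2)(Ff_1)\big).$$
The maps $F\circ(f_1f_2)$ and $(Ff_1)(Ff_2)$ agree on $A\vee A$. So there is a $\delta\in[X,G]$ with
$$F\circ(f_1f_2)=\delta\cdot\big((Ff_1)(Ff_2)\big)=(\delta+[F\iota,F\iota])\cdot\big((Ff_2)(Ff_1)\big).$$
Composing the first equality with $T$ gives $F\circ(f_2f_1)=(\delta T)\cdot((Ff_2)(Ff_1))$. By Lemma 3.3,
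$$F\circ(f_1f_2)=(F\circ[\iota,\iota])\cdot(F\circ(f_2f_1))=(F\circ[\iota,\iota]+\delta T)\cdot\big((Ff_2)(Ff_1)\big).$$
Comparing the two expressions for $F\circ(f_1f_2)$ proves the lemma. ∎

**Theorem 5.2.** Let $F$ be a self-map of $G$, and let $d_m=\sum a_cc^m$ be as in Lemma 4.1(3). Define a matrix $B$ by
$$B_{ij}=d_id_j-d_{i+j+1}.$$
Then there are $U\in\mathscr A$ and $\zeta\in\widetilde K(P\wedge P)$ such that
$$B=U+U^{\mathsf t}+R(\zeta).\tag{5.1}$$

*Proof.* By Lemma 4.1(2) and (3), the left side of Lemma 5.1 has a lift with matrix $\varepsilon B$. Choose a lift of $\delta$, with matrix $U_0$. By property (a), the right side has a lift with matrix $-(U_0+U_0^{\mathsf t})$. By (4.1) and Lemma 4.1(1), these two matrices differ by some $R(\zeta)$. All signs can be absorbed in $U$ and $\zeta$. ∎

## 6 Computation of the degrees and of the genus

### 6.1 The 2-primary component of the matrix equation

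In this subsection $n\ge5$ is odd, and congruences are modulo 2 unless stated otherwise. We apply two linear functionals to (5.1). The first is
$$\ell(U)=\text{the coefficient of }s^Nt^N\text{ in }U^\#((e^z-1)^n),$$
taken in the basis $s^it^j$. It satisfies $\ell(U^{\mathsf t})=\ell(U)$, and by (b) it is an integer on $\mathscr A$. Thus
$$\ell(U+U^{\mathsf t})\equiv0\qquad\text{for }U\in\mathscr A.\tag{6.1}$$

**Lemma 6.1.** The matrix $B$ of Theorem 5.2 satisfies $\ell(B)\equiv(d_1-d_3)/2$.

*Proof.* Let $E_{c,c'}$ be the matrix with entries $c^i(c')^j$. It lies in $\mathscr A$ by Lemma 4.1(2), and its transpose is $E_{c',c}$. We have
$$B=\sum_{c,c'}a_ca_{c'}E_{c,c'}-\sum_c c\,a_cE_{c,c}.$$
By (6.1), the terms with $c\ne c'$ contribute an even number to $\ell(B)$. Hence
$$\ell(B)\equiv\sum_c(a_c^2-c\,a_c)\,\ell(E_{c,c})\equiv\sum_{c\text{ even}}a_c\,\ell(E_{c,c}).$$

Put $\kappa=E_{1,1}^\#((e^z-1)^n)$. It is an integer combination of the $s^it^j$ with $i+j\ge N$, and its coefficients with $i+j=N$ equal 1. The number $\ell(E_{c,c})$ is the coefficient of $s^Nt^N$ in $\psi^c\kappa$.

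For even $c$ we have
$$\psi^cs\equiv(1+s^2)^{c/2}-1=\tfrac c2\,s^2+\text{higher terms},$$
and similarly for $t$. So $\psi^c(s^it^j)\equiv0$ unless $2i\le N$ and $2j\le N$. Among the terms of $\kappa$, only $i=j=N/2$ survives. Therefore $\ell(E_{c,c})\equiv(c/2)^N\equiv c/2$.

Finally, $(c-c^3)/2$ is even for odd $c$ and is congruent to $c/2$ for even $c$. Multiplying by $a_c$ and summing proves the lemma. ∎

**Lemma 6.2.** If $R(\zeta)$ is symmetric, then $\ell(R(\zeta))\equiv\langle\zeta,uv\rangle$.

*Proof.* By (4.2), the hypothesis gives
$$\langle\zeta,u^iv^j\rangle=\langle\zeta,u^jv^i\rangle\qquad\text{for }0\le i,j\le N,\ i+j\ge N.\tag{6.2}$$
(Both sides vanish if $i=0$ or $j=0$.)

The coefficient of $z^m$ in $(e^z-1)^n$ is $\sum_c(-1)^{n-c}\binom nc c^m/m!$. It follows that
$$R(\zeta)^\#((e^z-1)^n)=\sum_{c=1}^n(-1)^{n-c}\binom nc\,c\,\psi^c\zeta=n\sum_{r=0}^N(-1)^{N-r}\binom Nr\psi^{r+1}\zeta .$$
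Let $\Delta$ be the forward difference operator in an auxiliary variable $w$. Taking the coefficient of $s^Nt^N$, we obtain
$$\ell(R(\zeta))=n\,\Big\langle\zeta,\ \Delta^N\Big[\tbinom{uw}N\tbinom{vw}N\Big]_{w=1}\Big\rangle .$$

Put $h_a(u)=\Delta^a\binom{uw}N\big|_{w=1}$. This polynomial is integer-valued and involves only the powers $u^i$ with $a\le i\le N$. Also $h_N(u)=u^N$. On a product of two functions, $\Delta$ acts as $\Delta_1+\Delta_2+\Delta_1\Delta_2$, where $\Delta_i$ acts on the $i$-th factor. The trinomial theorem gives
$$\ell(R(\zeta))=n\sum_{\substack{0\le a,b\le N\\ a+b\ge N}}\frac{N!}{(N-a)!\,(N-b)!\,(a+b-N)!}\ \langle\zeta,h_a(u)h_b(v)\rangle .$$

Each pairing in this sum is an integer, and by (6.2) it is symmetric in $a$ and $b$. So the terms with $a\ne b$ cancel modulo 2. For $a=b<N$, the trinomial coefficient is a multiple of the even number $\binom{2(N-a)}{N-a}$. Only $a=b=N$ remains, and since $n$ is odd,
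$$\ell(R(\zeta))\equiv\langle\zeta,u^Nv^N\rangle\equiv\langle\zeta,uv\rangle .$$
The last step holds because $(u^Nv^N-uv)/2$ is integer-valued. ∎

The second functional is the entry in position $(N,N-2)$.

**Lemma 6.3.** Let $N=2^k$ with $k\ge2$. Every $U\in\mathscr A$ satisfies $U_{N,N-2}\equiv U_{N-2,N}$.

*Proof.* We work in mod 2 cohomology and use property (c). Write $\mathcal P^r=Sq^{2r}$, so that $\mathcal P^rx^i=\binom ir x^{i+r}$. Put
$$\omega=U^\#(z^{N+1})=\sum_{i=1}^{N-1}\omega_i\,x^iy^{N-i}.$$

*Step 1: $U_{NN}\equiv\omega_1$.* The total square of $z^{N+1}$ is $z^{N+1}(1+z)(1+z^N)$. Hence
$$\mathcal P^r\omega=0\quad(2\le r<N),\qquad U^\#(z^{2N+1})=\mathcal P^N\omega=\omega^2 .$$
The second equation gives $U_{NN}\equiv\omega_{N/2}$.

The coefficient of $y^N$ in the total square of $y^{N-i}$ is $\binom{N-i}{i}$. For $1\le i<N$ it is odd exactly when $i$ is a power of 2, since the binary digits of $N-i$ are complementary to those of $i-1$. For such $i$, the total square of $x^i$ is $x^i+x^{2i}$.

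So if $r$ is a power of 2 with $2\le r\le N/2$, the coefficient of $x^ry^N$ in $\mathcal P^r\omega$ is $\omega_r+\omega_{r/2}$. This coefficient vanishes. Therefore $\omega_1\equiv\omega_2\equiv\omega_4\equiv\dots\equiv\omega_{N/2}\equiv U_{NN}$.

*Step 2: $U_{N,N-1}\equiv\omega_1$.* Let $\Theta=\mathcal P^{N/2}\cdots\mathcal P^2\mathcal P^1$. Then $\Theta z^{N+1}=z^{2N}$ and $\Theta x=x^N$. No operation of positive degree hits $y^{N-1}$, because $\binom j{N-1-j}$ is even for $j<N-1$. By the Cartan formula, only the term $\omega_1xy^{N-1}$ of $\omega$ contributes to the coefficient of $x^Ny^{N-1}$ in $\Theta\omega=U^\#(z^{2N})$. That coefficient is thus $\omega_1$.

*Step 3.* We have
$$U^\#(z^{2N-1})=U_{N,N-2}\,x^Ny^{N-2}+U_{N-1,N-1}\,x^{N-1}y^{N-1}+U_{N-2,N}\,x^{N-2}y^N .$$
Apply $\mathcal P^1$, which sends $z^{2N-1}$ to $z^{2N}$. The coefficient of $x^Ny^{N-1}$ gives $U_{N,N-1}\equiv U_{N-1,N-1}$.

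Now apply $\mathcal P^2$, which sends $z^{2N-1}$ to $z^{2N+1}$. Since $\binom{N-2}2$ is odd, we get
$$U_{NN}\equiv U_{N,N-2}+U_{N-1,N-1}+U_{N-2,N}.$$
By Steps 1 and 2, $U_{NN}\equiv U_{N,N-1}\equiv U_{N-1,N-1}$. The lemma follows. ∎

**Theorem 6.4.** If $n=2^k+1$ with $k\ge2$, then every self-map of $SU(n)$ satisfies $d_1\equiv d_3\pmod4$.

*Proof.* Take $B$, $U$ and $\zeta$ as in (5.1), and consider the entry $(N,N-2)$.

All the numbers $d_m=\sum a_cc^m$ with $m\ge1$ have the same parity, so $B_{N,N-2}$ is even. The corresponding entry of $U+U^{\mathsf t}$ is even by Lemma 6.3. Since $\binom{2N-2}N$ is odd, (4.2) gives
$$0\equiv R(\zeta)_{N,N-2}\equiv\langle\zeta,u^Nv^{N-2}\rangle\equiv\langle\zeta,uv\rangle .$$

The matrices $B$ and $U+U^{\mathsf t}$ are symmetric, hence so is $R(\zeta)$. Applying $\ell$ to (5.1) and using Lemma 6.1, (6.1) and Lemma 6.2, we find
$$\frac{d_1-d_3}2\equiv\ell(B)\equiv\ell(R(\zeta))\equiv\langle\zeta,uv\rangle\equiv0 .\qquad∎$$

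### 6.2 The degrees of the self-maps of $SU(5)$

For $n=5$ the basis of Proposition 2.1 is
$$e_1=(1,1,1,1),\quad e_2=(0,2,6,14),\quad e_3=(0,0,6,36),\quad e_4=(0,0,0,24).$$
By Proposition 2.1(3), the group $D_5$ contains $e_1$, $e_4$ and
$$e'=e_1-(1,-1,1,-1)=(0,2,0,2)=e_2-e_3+e_4 .$$
By Theorem 6.4 it does not contain $e_3$. As $e_1,e',e_3,e_4$ is a basis of $M_5$, it remains to decide which multiples of $e_3$ are realized.

**Lemma 6.5.** $2e_3\in D_5$.

*Proof.* We give one construction that suffices away from 3 and another that suffices at 3.

The Stiefel manifold $SU(5)/SU(3)$ is obtained from $Y=\Sigma(\mathbb CP^4/\mathbb CP^2)$ by attaching a 16-cell. The composite $A\to G\to SU(5)/SU(3)$ is the collapse $A\to Y$ followed by the inclusion [6]. The class $s^3$ comes from an element of $[Y,G]=\widetilde K(\mathbb CP^4/\mathbb CP^2)$.

Composition with the attaching map of the 16-cell is a homomorphism $[Y,G]\to\pi_{15}(SU(5))$, and $\pi_{15}(SU(5))\cong\mathbb Z/6$ [7]. So $6s^3$ extends over $SU(5)/SU(3)$, and $6e_3\in D_5$.

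The unstable Adams operation $\psi^7$ realizes
$$(7^2,7^3,7^4,7^5)=49e_1+147e'+392e_3+98e_4 ,$$
so $392e_3\in D_5$. The greatest common divisor of 6 and 392 is 2. ∎

Hence $D_5$ has basis $e_1,e',2e_3,e_4$, and its index in $\mathbb Z^4$ is $2\cdot12\cdot24$. These four vectors satisfy the congruences of Theorem 2.2(2), which define a lattice of the same index. This proves Theorem 2.2(2).

### 6.3 The genus of $SU(2^k+1)$ and of $SU(5)$

Let $n=2^k+1$ with $k\ge2$. The homomorphism
$$M^\times\to(\mathbb Z/4)^\times,\qquad d\mapsto d_1d_3,$$
is trivial on $D^\times$ by Theorem 6.4. To see that it is onto, let $q'$ be the odd part of $q$ and put $d_j=1+2^jq'$. This vector lies in $M_n$, its entries are prime to $q$, and $d_1d_3\equiv3\pmod4$.

So $[M^\times:D^\times]$ is even. Together with Corollary 3.2 and Theorem 6.4, this proves Theorem 2.2(1).

For $n=5$, Theorem 2.2(2) shows that $D^\times$ is the kernel of the surjection
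$$V\to(\mathbb Z/12)^\times\times(\mathbb Z/24)^\times,\qquad d\mapsto(d_1d_3^{-1},\ d_2d_4^{-1}).$$
Here the condition $d_1\equiv d_2\pmod 2$ is automatic, since both entries are odd. The image of $S$ is $\{\pm1\}\times\{\pm1\}$. Formula (3.1) now gives Theorem 2.2(3), and the proof of the main theorem is complete. ∎

## 7 Concluding remarks

Zabrodsky's bound is attained for $n=3,4$ and is strict for $n=5,9,17,33,\dots$. In the latter cases some maps $\Sigma\mathbb CP^{n-1}\to SU(n)$ do not extend over $SU(n)$. An example is $\iota$ precomposed with the suspension of the degree 2 self-map of $\mathbb CP^{n-1}$, whose degree vector is $(2,4,8,\dots)$.

We have not determined the exact genus for any $n\ge6$. Corollary 3.2 and equation (5.1) hold for every $n\ge3$, and Lemmas 6.1 and 6.2 hold for every odd $n\ge5$. Only the comparison of the entries $(N,N-2)$ and $(N-2,N)$ uses the assumption that $n-1$ is a power of 2. It would be interesting to know for which other $n$ equation (5.1) gives a restriction, and whether the ratio $|\mathcal G(SU(n))|/b(n)$ is unbounded.

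## References

[1] H.-J. Baues, Y. Drozd, Classification of stable homotopy types with torsion-free homology, *Topology* 40 (2001), 789–821.

[2] R. Bott, A note on the Samelson product in the classical groups, *Comment. Math. Helv.* 34 (1960), 249–256.

[3] Y. Drozd, Matrix problems, triangulated categories and stable homotopy types, *São Paulo J. Math. Sci.* 4 (2010), 209–249.

[4] H. Hamanaka, A. Kono, On $[X,U(n)]$ when $\dim X$ is $2n$, *J. Math. Kyoto Univ.* 43 (2003), 333–348.

[5] P. Hilton, J. Roitberg, On principal $S^3$-bundles over spheres, *Ann. of Math.* 90 (1969), 91–107.

[6] I. M. James, *The Topology of Stiefel Manifolds*, London Math. Soc. Lecture Note Ser. 24, Cambridge University Press, 1976.

[7] A. T. Lundell, Concise tables of James numbers and some homotopy of classical Lie groups and associated homogeneous spaces, in *Algebraic Topology: Homotopy and Group Cohomology*, Lecture Notes in Math. 1509, Springer, 1992, 250–272.

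[8] C. A. McGibbon, The Mislin genus of a space, in *The Hilton Symposium 1993*, CRM Proc. Lecture Notes 6, Amer. Math. Soc., 1994, 75–102.

[9] G. Mislin, The genus of an H-space, in *Symposium on Algebraic Topology*, Lecture Notes in Math. 249, Springer, 1971, 75–83.

[10] J. Z. Pan, Z. J. Zhu, The stable homotopy classification of $(n-1)$-connected $(n+4)$-dimensional polyhedra with 2 torsion free homology, *Sci. China Math.* 59 (2016).

[11] D. Sullivan, *Geometric Topology: Localization, Periodicity and Galois Symmetry. The 1970 MIT Notes*, Springer, 2005.

[12] S. D. Theriault, The odd primary H-structure of low rank Lie groups and its application to exponents, *Trans. Amer. Math. Soc.* 359 (2007), 4511–4535.

[13] C. Wilkerson, Self-maps of classifying spaces, in *Localization in Group Theory and Homotopy Theory*, Lecture Notes in Math. 418, Springer, 1974, 150–157.

[14] A. Zabrodsky, On the genus of finite CW-H-spaces, *Comment. Math. Helv.* 49 (1974), 48–64.

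[15] A. Zabrodsky, *Hopf Spaces*, North-Holland Math. Studies 22, North-Holland, 1976.
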